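\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\NNN{{\mathcal N}}
\def\OOO{{\mathcal O}}
\def\RRR{{\mathcal R}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dv}{div}

\title[Class groups and singular loci of total coordinate spaces]
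{Divisor class groups and singular loci\\ of total coordinate spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study total coordinate spaces with a torus action of arbitrary
complexity~$c$. Their divisor class groups are determined in
codimension $2c+1$. Apart from affine spaces, they are singular in
codimension at most $2c+3$, and we classify those attaining this bound.
Besides explicit complete intersections, they arise precisely from the
blow-ups of $\PP^c$ associated with the simply laced Dynkin diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The topic of this article is the relation between the divisor class group
and the singular locus of a total coordinate space, that is, of the
spectrum of a Cox ring. For complete intersections this relation is
classical. By Grothendieck~\cite[Exp.~XI]{SGA2}, their factoriality is
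decided in codimension three, and Flenner~\cite{Fl} showed that the divisor
class group is free in the quasihomogeneous case of an isolated threefold
singularity. In the presence of a torus action of complexity one, the
total coordinate spaces of projective varieties are complete intersections
of trinomials~\cite{HaHe}. Wrobel~\cite{Wr} computed the divisor class
groups of the rational ones. For a trinomial variety with an isolated
singularity, she deduced that it is rational with free divisor class group
from dimension three on, factorial from dimension four on, and of
dimension at most five; see also~\cite{LiSu}. In higher complexity, there
is no normal form for the equations and total coordinate spaces need not
be complete intersections. We show that all these statements nevertheless
have sharp counterparts in every complexity.

The ground field is $\CC$. Let $K$ be a finitely generated abelian group,
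possibly with torsion, and $R$ a normal, integral, finitely generated
$K$-graded algebra. We call $X=\Spec R$ a \emph{Cox cone} if the grading is
\begin{itemize}
\item \emph{effective:} the degrees occurring in $R$ generate $K$,
\item \emph{pointed:} we have $R_0=\CC$ and these degrees generate a cone
$\omega\subseteq K_\QQ$ containing no line,
\item \emph{factorial:} every non-zero homogeneous non-unit is a product of
\emph{$K$-primes}, meaning non-zero homogeneous non-units which divide a
product of homogeneous elements only if they divide a factor.
\end{itemize}
The \emph{complexity} of $X$ is $c:=\dim X-\dim K_\QQ$. If a normal
projective variety $Y$ has a finitely generated Cox ring, then its total
coordinate space is a Cox cone of complexity $\dim Y$. An effective action
of a torus of dimension $\dim Y-c$ on $Y$ turns it into a Cox cone of
complexity~$c$. Trinomial varieties are Cox cones of complexity one.

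Our first result needs no assumption on the singularities. It reduces the
divisor class group to a single local ring of dimension at most~$2c$.

\begin{theorem}\label{thm:cl}
Let $X$ be a Cox cone of complexity $c$. Then there are a point $\eta\in X$
of codimension at most $2c$ and $K$-primes $x_1,\ldots,x_g$, mapping the
closure of $\eta$ isomorphically onto $\CC^g$, such that we have an exact
sequence
$$
0 \longrightarrow \ZZ^{\tilde n} \longrightarrow \Cl(X)
\longrightarrow \Cl(\OOO_{X,\eta}) \longrightarrow 0,
\qquad
\tilde n \ := \ \sum_{i=1}^g (m_i-1),
$$
where $m_i$ is the number of irreducible components of $V(x_i)$. Moreover,
every Weil divisor on $X$ that is Cartier in codimension $2c+1$ is
principal.
\end{theorem}

We turn to the singularities. Write $s(X)$ for the codimension of the
singular locus of $X$, with $s(X)=\infty$ for smooth $X$. Two families of
rings will be distinguished by this number. For the first one, take
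$m>c\ge 1$, linear forms $\ell_0,\ldots,\ell_m$ on $\CC^{c+1}$, any $c+1$
of which are linearly independent, and integers $n_0,\ldots,n_m\ge2$. We
say that
$$
\CC[T_{ij};\ 0\le i\le m,\ 1\le j\le n_i] \Big/
\Big\langle \sum_i \lambda_i\, T_{i1}\cdots T_{in_i};\
\lambda\in\CC^{m+1},\ \sum_i\lambda_i\ell_i=0\Big\rangle
$$
is of \emph{arrangement type}. These rings belong to the class introduced
in~\cite{HaHiWr}.

For the second family, let $c\ge2$. Points $p_1,\ldots,p_k\in\PP^c$ are
\emph{Cremona general} if any $c+1$ of them are linearly independent and
this remains true after every sequence of standard Cremona transformations
centered at $c+1$ of the points. The Cox ring of the blow-up of $\PP^c$ in
$k\ge c+2$ Cremona general points is of \emph{platonic type} if
$(2,\,c+1,\,k-c-1)$ is a platonic triple, that means
$$
\frac12+\frac1{c+1}+\frac1{k-c-1}\ >\ 1.
$$
The solutions correspond to Dynkin diagrams as follows:
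\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c}
& $A_{c+2}$ & $D_{c+3}$ & $E_6$ & $E_7$ & $E_8$
\\ \hline
$(c,k)$ & $(c,c+2)$ & $(c,c+3)$ & $(2,6)$ & $(2,7),\ (3,7)$ & $(2,8),\ (4,8)$
\end{tabular}
\end{center}
Both families define factorial Cox cones of complexity $c$; see
Section~\ref{sec:extremal}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X=\Spec R$ be a Cox cone of complexity $c$.
\begin{enumerate}
\item[(i)] If $s(X)\ge 2c+1$ holds, then $X$ is rational and $\Cl(X)$ is
free of finite rank.
\item[(ii)] If $s(X)\ge 2c+2$ holds, then $X$ is factorial.
\item[(iii)] We have $s(X)=2c+3$ if and only if $R$ is a polynomial ring,
possibly in no variables, over a ring of arrangement type or of platonic
type of complexity~$c$.
\item[(iv)] If $s(X)\ge 2c+4$ holds, then $X$ is an affine space.
\end{enumerate}
For every $c\ge1$, the bounds in (i), (ii) and (iv) are optimal.
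\end{theorem}

By Hu and Keel~\cite{HuKe}, toric varieties are characterized by having a
polynomial Cox ring. Theorem~\ref{thm:main} tells how close the Cox ring of
a non-toric variety can come to being regular, and which varieties come
closest. Here no torus action on the variety is needed.

\begin{corollary}\label{cor:mds}
Let $Y$ be a normal projective variety of dimension $n$ with finitely
generated Cox ring and total coordinate space $X$. If $Y$ is not toric,
then $s(X)\le 2n+3$. Equality holds if and only if $n\ge2$ and $Y$ is
isomorphic in codimension one to the blow-up of $\PP^n$ in $k\ge n+2$
Cremona general points, where $(2,\,n+1,\,k-n-1)$ is platonic. In
particular, the surfaces attaining the bound are exactly the smooth del
Pezzo surfaces of degree at most five.
\end{corollary}

The closest earlier work beyond complexity one is the recent article of
Ghirlanda and Hausen~\cite{GhHa}. They prove Assertion~(iv) for factorial
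$X$ with torsion-free $K$ and at most an isolated singularity. They also
show that even-dimensional quadrics and Grassmannians of lines are the
extremal cases among smooth projective varieties of Picard number one.
These are the two cases of~(iii) with an isolated singularity; see
Corollary~\ref{cor:iso}. As they do, we work with the faces of the weight
cone and combine Kaneyama's results on toric vector bundles~\cite{Ka} with
Horrocks' restriction method~\cite{Ho}; for related splitting theorems
see~\cite{IlSu}. Our proof of~(iv) carries their strategy over to singular
loci of any dimension. The main task is~(iii), where we reconstruct $R$ from
a configuration of points or hyperplanes in $\PP^c$. That toric vector
bundles lead to Cox rings of blow-ups is known from~\cite{GHPS}, and the
role of the Weyl group for such blow-ups goes back to Coble, Nagata and
Mukai~\cite{DoOr,Mu}.

\tableofcontents

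\section{Background on Cox cones}\label{sec:back}

In this section we fix the notation and discuss the faces of a Cox cone.
For factorial rings, much of this can be found in~\cite[Sec.~2]{GhHa}. Our
reference for Cox rings is~\cite{ADHL}. The empty set has infinite
codimension.

Let $X=\Spec R$ be a Cox cone of complexity $c$ and set $r:=\dim K_\QQ$.
The quasitorus $H:=\Spec\CC[K]$ acts on $X$, and its unit component $\TT$
has a unique fixed point, the \emph{apex}. All non-constant homogeneous
functions vanish there, and all units of $R$ are constant.
By~\cite[Prop.~1.5.3.3]{ADHL}, factoriality of the grading means that every
$H$-invariant Weil divisor is the divisor of a homogeneous rational
function. Thus, the divisors of the $K$-primes are exactly the reduced sums
over the $H$-orbits of $\TT$-invariant prime divisors.

\begin{construction}\label{constr:face}
A face $\tau$ of $\omega$ gives a decomposition $R=R_\tau\oplus I_\tau$ into
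a subalgebra and an ideal, where $R_\tau$ collects the homogeneous
components with degree in $\tau$. Let $K_\tau\subseteq K$ be generated by
the degrees occurring in $R_\tau$. We obtain a subvariety and a retraction
$$
X_\tau\ :=\ V(I_\tau)\ \cong\ \Spec R_\tau,
\qquad
\pi_\tau\colon X\to X_\tau .
$$
An integral linear form that is non-negative on $\omega$ and cuts out $\tau$
defines a $\ZZ_{\ge0}$-grading of $R$, hence a $\CC^*$-action. Its fixed
point set is $X_\tau$ and $\pi_\tau$ sends a point to its limit. In
particular, $\pi_\tau(Z)=Z\cap X_\tau$ holds for every closed
$\TT$-invariant $Z\subseteq X$.

The ring $R_\tau$ is normal and contains all factors of its non-zero
elements. So $X_\tau$ is a Cox cone with grading group $K_\tau$. We denote
its complexity by $c_\tau$ and its codimension in $X$ by $e_\tau$. If $\tau$
is a facet, then
\begin{equation}\label{eq:e}
e_\tau\ =\ c+1-c_\tau\ \ge\ 1.
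\end{equation}
\end{construction}

\begin{lemma}\label{lem:faces}
If $c=0$, then $R$ is a polynomial ring in homogeneous variables whose
degrees form a basis of $K$. If $c>0$, then there is a facet $\tau$ with
$c_\tau<c$. In any case, there is a face $\tau$ with $c_\tau=0$ and
$e_\tau\le 2c$.
\end{lemma}

\begin{proof}
Suppose that $c_\tau=c$ holds for all facets, as is automatic for $c=0$.
Then each $X_\tau$ is an invariant prime divisor and
$I_\tau=\langle f_\tau\rangle$ with a $K$-prime $f_\tau$. The degree of any
$K$-prime $f$ lies outside some facet $\tau$, and for every such $\tau$ the
element $f$ is a scalar multiple of $f_\tau$. Thus the $f_\tau$ generate
$R$, and $\deg f_\tau$ lies in all facets except $\tau$. So these degrees
are linearly independent, $R$ is a polynomial ring in the $f_\tau$, and
$c=0$. This proves the first two claims. Passing at most $c$ times to a
facet of smaller complexity, we reach a face with $c_\tau=0$ and
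$\dim\tau\ge r-c$. It satisfies $e_\tau=r+c-\dim\tau\le2c$.
\end{proof}

\begin{lemma}\label{lem:big}
If a closed $H$-invariant subset $Z\subseteq X_\tau$ has codimension at
least two in $X_\tau$, then $\pi_\tau^{-1}(Z)$ has codimension at least two
in $X$.
\end{lemma}

\begin{proof}
Otherwise $V(f)\subseteq\pi_\tau^{-1}(Z)$ holds for a $K$-prime $f$. The set
$V(f)\cap X_\tau$ contains the apex, hence has codimension at most one in
$X_\tau$. But it lies in $Z$.
\end{proof}

\begin{construction}\label{constr:conormal}
Let $Z_\tau\subseteq X_\tau$ be the set of points that are singular in $X$,
and suppose that $U_\tau:=X_\tau\setminus Z_\tau$ is non-empty. Being the
fixed point set of $\CC^*$ on a smooth variety, $U_\tau$ is smooth. Hence
\begin{equation}\label{eq:s}
s(X_\tau)\ \ge\ \codim_{X_\tau}Z_\tau\ \ge\ s(X)-e_\tau .
\end{equation}
We view $R_\tau$-modules as sheaves on $X_\tau$. Over $U_\tau$, the module
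$I_\tau/I_\tau^2$ defines the conormal bundle $\NNN$, of rank $e_\tau$, and
$I_\tau^d/I_\tau^{d+1}$ defines $\Sym^d\NNN$. Coarsening the grading to
$K/K_\tau$ gives a decomposition $\NNN=\bigoplus\NNN_w$. We call the
non-zero summands the \emph{blocks} of $\NNN$. After a shift of degrees,
each block is $K_\tau$-graded, that means equivariant for the quasitorus of
$X_\tau$.
\end{construction}

We will often use that $H^1(U,\OOO)=0$ holds if $U$ is obtained from a smooth
affine variety by removing a closed subset of codimension at least three.

\begin{lemma}\label{lem:lift}
Let $U\subseteq U_\tau$ be open. Assume that $U$ is affine, or that each
block $\NNN_w$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $(\Sym^d\NNN)_w=0$ for all $d\ge2$,
\item[(b)] $\NNN_w$ is trivial on $U$ and $H^1(U,(\Sym^d\NNN)_w)=0$ for all
$d\ge2$.
\end{enumerate}
Then, over $U$, the $K/K_\tau$-graded algebra $R$ is isomorphic to
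$\Sym\NNN$. In particular, if $X_\tau$ is an affine space, $Z_\tau$ has
codimension at least three in $X_\tau$ and all blocks are trivial, then $X$
is an affine space.
\end{lemma}

\begin{proof}
The $I_\tau$-adic filtration is finite on each $K/K_\tau$-homogeneous
component of $R$. So the kernel of $(I_\tau)_w\to\NNN_w$ is a successive
extension of the $(\Sym^d\NNN)_w$ with $d\ge2$, and by assumption this
surjection splits over $U$. The splittings define a graded homomorphism
$\Sym\NNN\to R$ over $U$. It is bijective, because it is so on the
associated graded algebras. For the supplement, (b) applies with $U=U_\tau$,
and Lemma~\ref{lem:big} gives $R=\Gamma(U_\tau,\Sym\NNN)$, which is a
polynomial ring.
\end{proof}

\begin{remark}\label{rem:weights}
Let $U_\tau\ne\emptyset$ and let $L$ be the quotient field of $R_\tau$. By
Lemma~\ref{lem:lift}, $R\otimes_{R_\tau}L$ is a polynomial ring over $L$ in
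$e_\tau$ homogeneous variables. We call their degrees in $K_\QQ/\lin\tau$
the \emph{conormal weights} of $\tau$. They are non-zero and generate the
pointed cone $\omega/\lin\tau$. For a facet $\sigma\supseteq\tau$ of
$\omega$, the number $e_\sigma$ counts the conormal weights, with
multiplicity, that lie outside the facet $\sigma/\lin\tau$.
\end{remark}

\section{Proof of Theorem~\ref{thm:cl}}

The idea is to retract $X$ onto a face of complexity zero, where only the
coordinate hyperplanes are invariant.

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
By Lemma~\ref{lem:faces}, there is a face $\tau$ with $e_\tau\le2c$ and
$R_\tau=\CC[x_1,\ldots,x_g]$, where the $x_i$ have linearly independent
degrees. They are irreducible in $R$, hence $K$-prime. Let $\eta$ be the
generic point of $X_\tau$, set $x:=x_1\cdots x_g$ and write
$$
\dv(x_i)\ =\ D_{i1}+\ldots+D_{im_i}
$$
with pairwise different prime divisors $D_{it}$. None of them contains
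$\eta$.

We make two observations. First, if a $\TT$-invariant prime divisor $D$ does
not contain $\eta$, then $\pi_\tau(D)=D\cap X_\tau$ misses the dense
$\TT$-orbit of $X_\tau$. Thus $D\subseteq V(x)$, and $D$ is one of the
$D_{it}$. Second, $R[x^{-1}]$ is a $\ZZ_{\ge0}$-graded domain with degree
zero part $R_\tau[x^{-1}]$. So a function whose divisor is supported on the
$D_{it}$ is a scalar multiple of a Laurent monomial in the $x_i$.

The map $\Cl(X)\to\Cl(\OOO_{X,\eta})$ is surjective. Represent an element of
its kernel by a $\TT$-invariant divisor $D$. The module $\Gamma(X,\OOO(D))$
is generated by $\TT$-homogeneous functions. By Nakayama's lemma, one of
them, say $f$, generates it at $\eta$. Then $D+\dv(f)$ is $\TT$-invariant
and avoids $\eta$, so it is a combination of the $D_{it}$. By the second
observation, the kernel equals
$$
\bigoplus_{i=1}^g\ \ZZ^{m_i}/\ZZ\cdot(1,\ldots,1)\ \cong\ \ZZ^{\tilde n}.
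$$

Now let $D$ be Cartier in codimension $2c+1$. Its class lies in the kernel,
so we may assume $D=\sum a_{it}D_{it}$. The generic point $\eta_i$ of
$X_\tau\cap V(x_i)$ has codimension at most $2c+1$. It is $H$-invariant and
thus lies on all of $D_{i1},\ldots,D_{im_i}$. As before, we find a
$\TT$-homogeneous $f$ such that $D+\dv(f)$ avoids $\eta_i$. Then $\dv(f)$
avoids $\eta$, and by the two observations $f$ is a Laurent monomial up to a
scalar. We conclude $a_{i1}=\ldots=a_{im_i}$ for each $i$. So $D$ is
principal.
\end{proof}

\begin{example}
Let $X$ be a trinomial variety with variables $T_{ij}$ as in~\cite{Wr}.
Setting all $T_{i1}$ to zero defines a face of complexity zero and
codimension two. The $T_{ij}$ with $j\ge2$ and the free variables are the
coordinates. If $c(i)$ denotes the number of components of $V(T_{ij})$, we
obtain $\tilde n=\sum(c(i)-1)(n_i-1)$. This is the number $\tilde n$
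of~\cite[Thm.~1.1]{Wr}.
\end{example}

\section{Equivariant vector bundles}\label{sec:bundles}

In this section we provide the triviality criterion for the blocks. We begin
with Klyachko's description of toric vector bundles~\cite{Kl}.

\begin{construction}\label{constr:kl}
Let $U\subseteq\CC^k$ be open and $(\CC^*)^k$-invariant with complement $Z$
of codimension at least two. Let $\NNN$ be an equivariant vector bundle of
rank $e$ on $U$. Its invariant sections over $(\CC^*)^k$ form a vector space
$V$ of dimension $e$. The vanishing order $\nu_j$ along $V(x_j)$ defines a
filtration of $V$ by the subspaces $\{\nu_j\ge a\}$. We call those different
from $0$ and $V$ the \emph{steps} of $j$. We have
$$
\Gamma(U,\NNN)\ =\ \lin(vx^n;\ v\in V,\ n\in\ZZ^k,\ \nu_j(v)+n_j\ge0
\text{ for all } j),
$$
and any family of finite filtrations defines a graded reflexive module in
this way. Passing to the dual bundle replaces the steps with their
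annihilators.

A set $J\subseteq\{1,\ldots,k\}$ \emph{splits} if $V$ has a basis such that
all steps of all $j\in J$ are spanned by basis vectors. This holds if and
only if $\Gamma(U,\NNN)$ becomes free after inverting the $x_j$ with
$j\notin J$, and if and only if it is locally free along the orbit on which
exactly the $x_j$ with $j\in J$ vanish. In particular, every $J$ with
$|J|<\codim Z$ splits, and so does every $J$ with $|J|\le2$.
\end{construction}

We use the following theorem of Kaneyama~\cite{Ka}. Let $E$ be a vector
bundle on $\PP^n$, $n\ge2$, that is isomorphic to all its translates by the
standard torus. If its rank is less than $n$, then $E$ is a sum of line
bundles. If $E$ is indecomposable of rank $n$, then $E$ or its dual is, up
to a twist, the cokernel of a nowhere vanishing map
$\OOO\to\OOO(a_0)\oplus\ldots\oplus\OOO(a_n)$ with all $a_i>0$.

\begin{lemma}\label{lem:helly}
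In Construction~\ref{constr:kl}, let $J$ be a minimal non-splitting set.
Then $|J|\le e+1$. In case of equality, the following holds for $\NNN$ or for
its dual. The module over $A:=\CC[x_j;\ j\in J]$ defined by the filtrations
from $J$ is the cokernel of
$$
A\ \to\ A^{e+1},\qquad 1\ \mapsto\ (x_j^{a_j})_{j\in J},
\qquad a_j\ge1 .
$$
Moreover, each $j\in J$ has exactly one step, this step is a line, and any
$e$ of these $e+1$ lines are linearly independent.
\end{lemma}

\begin{proof}
The $A$-module in question is reflexive, not free, and locally free outside
the origin. It defines an invariant vector bundle on $\PP^{|J|-1}$ that is
not a sum of line bundles. As the torus is connected, the indecomposable
summands are invariant as well. Kaneyama's theorem gives $e\ge|J|-1$. In
case of equality it shows that the module or its dual has $e+1$ generators
and one relation. We can choose these $\ZZ^J$-homogeneous. The coefficients
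of the relation are then $e+1$ monomials in $e+1$ variables, having the
origin as their only common zero. So the relation reads
$\sum x_j^{a_j}y_j=0$. After a shift of degrees, the elements
$x_j^{a_j}y_j$ span $V$, their only linear relation is that they sum to
zero, and the $j$-th one spans the only step of $j$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X$ be a Cox cone of complexity $b$ which is an affine space. Let
$Z\subseteq X$ be closed and invariant of codimension $z$, and let $\NNN$ be
an equivariant vector bundle of rank $e$ on $X\setminus Z$. Then $\NNN$ is
trivial in each of the following cases:
\begin{enumerate}
\item[(a)] $z\ge 2b+e+2$,
\item[(b)] $z\ge 2b+e+1$, where $b\ge1$ and $e\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $b$. For $b=0$, we are in Case~(a). All sets of at most
$e+1$ indices split, and Lemma~\ref{lem:helly} gives the claim. Let $b>0$
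and take a facet $\tau$ with $b':=c_\tau<b$. In homogeneous coordinates,
$X_\tau$ is a coordinate subspace. Set $U':=X_\tau\setminus Z$. Its
complement in $X_\tau$ has codimension
$$
z'\ \ge\ z-(b+1-b')\ \ge\ 3 .
$$

\emph{Step 1: the restriction $\NNN'$ of $\NNN$ to $U'$ is trivial.}
Shifting the degrees of its $K/K_\tau$-homogeneous summands, we make $\NNN'$
equivariant for the quasitorus of $X_\tau$. If we are in Case~(a) or if
$b'\le b-2$, then $z'\ge2b'+e+2$. In Case~(b) with $b'=b-1$ we have
$z'\ge 2b'+e+1$. So induction applies, except in Case~(b) with $b=1$ and
$b'=0$.

In this remaining case, $X_\tau=V(t,t')$ with two coordinates $t,t'$, and we
have $z\ge e+3$ and $z'\ge e+1$. Suppose that $\NNN'$ is not trivial. Then
it has a minimal non-splitting set $J$, and $|J|=e+1$. The generic point
$\zeta$ of $V(x_j;\ j\in J)\subseteq X_\tau$ lies in $Z$ and has codimension
$e+3$ in $X$. So it is the generic point of a component of $Z$. Thus $\NNN$
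induces a vector bundle $\mathcal E$ on the punctured spectrum $S$ of the
regular local ring $B:=\OOO_{X,\zeta}/\langle t'\rangle$ of dimension $e+2$.

After dualizing if necessary, the restriction of $\mathcal E$ to
$S':=V(t)\subseteq S$ comes from a cokernel $C$ of $B/tB\to(B/tB)^{e+1}$ as
in Lemma~\ref{lem:helly}. Since $C$ has depth $e\ge3$, we have
$H^0(S',\mathcal E|_{S'})=C$ and $H^1(S',\mathcal E|_{S'})=0$. Therefore $t$
acts surjectively on the module $H^1(S,\mathcal E)$, which has finite length
and hence vanishes. So the reflexive module $M:=H^0(S,\mathcal E)$ satisfies
$M/tM=C$. It has rank $e$ and is minimally generated by $e+1$ elements. The
kernel of $B^{e+1}\to M$ is reflexive of rank one, hence free. Consequently,
$M$ fails to be free along the zero set of $e+1$ elements of the maximal
ideal. This set meets $S$, a contradiction.

\emph{Step 2: lifting a basis.}
We have $\pi_\tau^{-1}(U')\subseteq X\setminus Z$. The free module
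$\Gamma(U',\NNN')$ is graded and hence has a $K/K_\tau$-homogeneous basis.
Over $U'$, each $K/K_\tau$-homogeneous component of $(\pi_\tau)_*\NNN$ has a
finite $I_\tau$-adic filtration. Its quotients are direct summands of the
trivial bundles $I_\tau^d/I_\tau^{d+1}\otimes\NNN'$, so they have no first
cohomology. Thus the basis lifts to homogeneous sections of $\NNN$ over
$\pi_\tau^{-1}(U')$. The locus where these are linearly dependent is closed,
is $\CC^*$-invariant and misses $U'$. Hence it is empty. By
Lemma~\ref{lem:big}, the trivialization extends to $X\setminus Z$.
\end{proof}

\section{Configurations of hyperplanes and points}\label{sec:extremal}

Here we study the rings that will emerge from the proof of
Theorem~\ref{thm:main}~(iii) and decide which of them attain the bound. For
a ring $R$, we write $s(R):=s(\Spec R)$.

\begin{construction}\label{constr:rees}
In Construction~\ref{constr:kl}, let $e=c+1$ and view $V$ as the space of
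linear forms on $\PP^c$. Each $\nu_j$ extends to a valuation of $\Sym V$,
monomial with respect to any basis adapted to the $j$-th filtration. The
$\ZZ^{k+1}$-graded algebra $\Gamma(U,\Sym\NNN)$ equals
$$
\RRR(\nu)\ :=\ \lin(fx^n;\ f \text{ a form},\ n\in\ZZ^k,\
\nu_j(f)+n_j\ge0 \text{ for all } j)
\ \subseteq\ (\Sym V)[x^{\pm1}].
$$
Shifting degrees, we always assume that the minimum of $\nu_j$ on $V$ is
zero. Three kinds of indices will occur:
\begin{itemize}
\item If $j$ has no step, then $\nu_j=0$ and $x_j$ is a free variable of
$\RRR(\nu)$.
\item If the only step of $j$ is a line $\CC\ell$, then
$\nu_j=a_j\ord_\ell$ with $a_j\ge1$.
\item If the only step of $j$ is the hyperplane of linear forms vanishing at
$p\in\PP^c$, then $\nu_j=a_j\mult_p$ with $a_j\ge1$.
\end{itemize}
Inverting $x_j$ gives the Laurent polynomial ring in $x_j$ over the algebra
defined by the other valuations. The $x_j$ are prime in $\RRR(\nu)$, because
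the $\nu_j$ are valuations. So, if $\RRR(\nu)$ is finitely generated, then it
is factorial by Nagata's criterion.
\end{construction}

\begin{lemma}\label{lem:arr}
Let $m>c\ge1$ and $\ell_0,\ldots,\ell_m\in V$, any $c+1$ of them linearly
independent. Let $\nu_j=a_j\ord_{\ell_{i(j)}}$, where every $0\le i\le m$
occurs as some $i(j)$. Then
$$
\RRR(\nu)\ \cong\ \CC[x_1,\ldots,x_k,y_0,\ldots,y_m]\Big/
\Big\langle\sum\lambda_i\mu_i;\ \sum\lambda_i\ell_i=0\Big\rangle,
\qquad
\mu_i\ :=\ y_i\prod_{i(j)=i}x_j^{a_j}.
$$
This ring defines a Cox cone of complexity $c$. If all $a_j$ equal one, then
$s(\RRR(\nu))=2c+3$. Otherwise $s(\RRR(\nu))\le 2c+2$.
\end{lemma}

\begin{proof}
Send $y_i$ to $\ell_i\prod_{i(j)=i} x_j^{-a_j}$. Splitting off the factors
$\ell_i$ from a form shows that this gives a surjection onto $\RRR(\nu)$.
The polynomial ring $\CC[x,y]$ is free over $\CC[\mu_0,\ldots,\mu_m]$. By
base change, the factor ring is free over $\Sym V$. So the $\mu_i$, and
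hence the $x_j$, are not zero divisors in it. After inverting the $x_j$, our
map becomes an isomorphism. Thus it is injective. The grading is pointed, as
one sees by giving the $x_j$ degree one and $V$ a large degree.

We have a complete intersection of codimension $m-c$. A point is singular if
and only if some non-zero relation $\sum\lambda_i\mu_i$ has vanishing
differential there. Every such relation involves at least $c+2$ of the
$\mu_i$, and any $c+2$ of them support a relation. So a point is singular if
and only if $c+2$ of the differentials $d\mu_i$ vanish, and in this case all
$\mu_i$ vanish. If all $a_j$ equal one, then $d\mu_i=0$ means that two
variables of $\mu_i$ vanish. Hence the singular locus has codimension
$$
2(c+2)+(m-c-1)-(m-c)\ =\ 2c+3 .
$$
If $a_j\ge2$, then $x_j=0$ alone forces $d\mu_{i(j)}=0$, which lowers this
count by one.
\end{proof}

From now on let $c\ge2$. For distinct points $p=(p_1,\ldots,p_k)$ of $\PP^c$,
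write $\RRR(p)$ for the algebra defined by $\nu_j=\mult_{p_j}$. It is the
Cox ring of the blow-up $Y(p)$ of $\PP^c$ in these points, and $x_j$ defines
the exceptional divisor $E_j$. For $c+2$ points in linearly general
position, $\Spec\RRR(p)$ is well known to be the affine cone $G$ over the
Grassmannian of planes in $\CC^{c+3}$; see~\cite{CaTe}. Here, in the
Pl\"ucker coordinates $q_{il}$, $0\le i<l\le c+2$, we have $x_i=q_{0i}$. Note
that $s(G)=\dim G=2c+3$.

\begin{lemma}\label{lem:simple}
Let $c\ge2$ and let $\nu_j=a_j\mult_{p_{i(j)}}$, where at least $c+2$ distinct
points occur and any $c+1$ of them are linearly independent. If $\RRR(\nu)$
is finitely generated and $s(\RRR(\nu))\ge6$, then all $a_j$ equal one and no
point occurs twice.
\end{lemma}

\begin{proof}
Otherwise, inverting variables, we reduce to the following situation.
Exactly $c+2$ points occur, each of $p_2,\ldots,p_{c+2}$ occurs once, and
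$p_1$ occurs either twice, or once with $a_j\ge2$. Set
$\mu_i:=\prod_{i(j)=i}x_j^{a_j}$. Then $\CC[x]$ is free over
$\CC[\mu_1,\ldots,\mu_{c+2}]$. So the base change of $\OOO(G)$ along
$q_{0i}\mapsto\mu_i$ embeds into $(\Sym V)[x^{\pm1}]$, and by definition its
image is $\RRR(\nu)$. Thus $\Spec\RRR(\nu)$ is the subscheme of codimension
$c+2$ of $G\times\CC^k$ given by the $c+2$ equations $q_{0i}=\mu_i$.

Consider its points with $x=0$ and $q\ne0$, where all $q_{0i}$ and $q_{1i}$
vanish. They form a set of dimension $2c-1$, along which $G\times\CC^k$ is
smooth. The relations $q_{01}q_{il}=q_{0i}q_{1l}-q_{0l}q_{1i}$ show that
$dq_{01}$ vanishes there, and so does $d\mu_1$. Hence these points are
singular. As $k\le c+3$, their codimension $k+c+1-(2c-1)$ is at most five, a
contradiction.
\end{proof}

We recall the Cremona action from~\cite{DoOr,Mu}. Let $k\ge c+1$. The group
$\Cl(Y(p))$ has the basis $E_0,E_1,\ldots,E_k$, where $E_0$ is the hyperplane
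class. Declare it orthogonal, with $E_0^2=c-1$ and $E_j^2=-1$ for $j\ge1$.
Let $W_k$ be generated by the reflections in
$$
E_0-E_1-\ldots-E_{c+1},\qquad E_1-E_2,\ \ldots,\ E_{k-1}-E_k .
$$
For $k\ge c+2$, this is the Coxeter group of the $T$-shaped diagram with arms
of lengths $2$, $c+1$ and $k-c-1$. It is finite if and only if this triple
is platonic. If $p$ is in linearly general position, then the standard
Cremona transformation centered at $p_1,\ldots,p_{c+1}$ produces distinct
points $p'$ and a map $Y(p)\dashrightarrow Y(p')$ that is an isomorphism in
codimension one. It induces the first reflection and an isomorphism
$\RRR(p)\cong\RRR(p')$. The other reflections come from renumbering.

So, for Cremona general $p$, every element of $W_k$ is induced by such an
isomorphism with a Cremona general $p'$. In particular, each class in the
orbit $W_k\cdot E_k$ has up to a scalar exactly one non-zero section, and
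this section is prime. We call these the \emph{exceptional sections}.

\begin{proposition}\label{prop:platonic}
Let $c\ge2$ and let $p$ consist of $k\ge c+2$ distinct points of $\PP^c$.
Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\RRR(p)$ is finitely generated and $s(\RRR(p))\ge2c+3$.
\item[(ii)] $p$ is Cremona general and $(2,\,c+1,\,k-c-1)$ is platonic.
\end{enumerate}
If they hold, then $s(\RRR(p))=2c+3$.
\end{proposition}

\begin{proof}
Assume (i). The classes $E_1,\ldots,E_k$ span a facet $\tau$ with
$R_\tau=\CC[x]$ and $e_\tau=c+1$. Its conormal bundle is the toric bundle
with the filtrations $\mult_{p_j}$. By~\eqref{eq:s}, the set $Z_\tau$ has
codimension at least $c+2$ in $X_\tau$. So any $c+1$ indices split, which
means that any $c+1$ of the points are linearly independent. Since (i) only
depends on the ring, this argument applies again after each Cremona
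transformation. Hence $p$ is Cremona general.

Now we follow Nagata and Mukai. Every system of homogeneous generators
contains all exceptional sections up to scalars. Thus $W_k\cdot E_k$ is
finite. This orbit contains $E_1,\ldots,E_k$ and $E_0-E_1-\ldots-E_c$, so it
generates $\Cl(Y(p))$. Therefore $W_k$ is finite, and (ii) holds.

For the converse, let $p$ be Cremona general with $W_k$ finite. Let $R'$ be
the subalgebra of $R:=\RRR(p)$ generated by the finitely many exceptional
sections. We show by induction on $k\ge c+1$ that $R$ is a finite
$R'$-module and $s(R)\ge 2c+3$. For $k=c+1$, the variety $Y(p)$ is toric and
$R$ is the polynomial ring in the $2c+2$ exceptional sections.

Let $k\ge c+2$ and let $f$ be an exceptional section. Applying an element of
$W_k$, we may assume $f=x_k$. Then
$$
R_f\ =\ \RRR(p_1,\ldots,p_{k-1})[f^{\pm1}] .
$$
The first $k-1$ points are Cremona general, $W_{k-1}$ is finite, and their
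exceptional sections are exceptional for $p$ as well. By induction, $R_f$ is
finite over $R'_f$ and $s(R_f)\ge2c+3$. The integral closure $R''$ of $R'$ in
the quotient field of $R$ is thus finite over $R'$. As $R$ is normal, we have
$R''\subseteq R$ and $R''_f=R_f$ for all exceptional $f$. These $f$ have only
finitely many common zeros in $\Spec R''$. Normality gives
$$
R''\ =\ \bigcap_f R''_f\ \supseteq\ R .
$$
So $R$ is finite over $R'$, and the sets $\Spec R_f$ cover $\Spec R$ up to
finitely many points. These have codimension $k+c+1\ge2c+3$, which completes
the induction.

Finally, inverting $x_{c+3},\ldots,x_k$ gives the product of $G$ with a
torus. Hence $s(R)\le2c+3$.
\end{proof}

The finite generation obtained along the way is known from~\cite{BaPo,CaTe},
and the charts $\Spec R_f$ appear for del Pezzo surfaces in~\cite{BaPo}.

\section{Proof of Theorem~\ref{thm:main}}

We first settle (i), (ii) and (iv). For (iii), we then find a facet of
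complexity zero and read off the ring from its conormal bundle. Optimality
of the bounds is shown in Example~\ref{ex:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i), (ii) and (iv)]
If $s(X)\ge2c+1$, then the local ring $\OOO_{X,\eta}$ of
Theorem~\ref{thm:cl} is regular. So $\Cl(X)\cong\ZZ^{\tilde n}$, and $X$ is
rational by Remark~\ref{rem:weights}. Assertion~(ii) follows from the last
statement of Theorem~\ref{thm:cl}.

We prove (iv) by induction on $c$, the case $c=0$ being
Lemma~\ref{lem:faces}. For $c>0$, take a facet $\tau$ with $b:=c_\tau<c$ and
set $e:=e_\tau\ge2$. By~\eqref{eq:e} and~\eqref{eq:s},
$$
s(X_\tau)\ \ge\ \codim_{X_\tau}Z_\tau\ \ge\ 2c+4-e\ =\ 2b+e+2\ \ge\ 2b+4 .
$$
So $X_\tau$ is an affine space by induction. All blocks are trivial by
Proposition~\ref{prop:split}~(a), and $X$ is an affine space by
Lemma~\ref{lem:lift}.
\end{proof}

The next lemma plays the role of~\cite[Prop.~4.1]{GhHa}. If its conclusion
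failed, then $X$ would locally have a factor of complexity one, and such a
factor is too singular.

\begin{lemma}\label{lem:three}
Let $X$ be a Cox cone of complexity $c\ge2$ with $s(X)=2c+3$. Then there is a
facet $\sigma$ with $e_\sigma\ge3$.
\end{lemma}

\begin{proof}
Suppose $e_\sigma\le2$ for all facets. Take a face $\tau$ with $c_\tau=0$ and
$e_\tau\le2c$, and write $R_\tau=\CC[x_1,\ldots,x_g]$. By~\eqref{eq:s}, the
set $Z_\tau$ has codimension at least three in $X_\tau$.

\emph{Step 1: the conormal weights of $\tau$.}
The linear relations among the $e_\tau$ conormal weights form a space of
dimension $c$. Consider the Gale dual family, consisting of $e_\tau$ vectors
spanning $\QQ^c$. The sets of weights lying outside a facet of
$\omega/\lin\tau$ are the minimal supports of the non-trivial non-negative
relations among the dual vectors. By Remark~\ref{rem:weights}, they have at
most two elements. Each weight lies outside some facet. So each dual vector
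is zero or has a dual vector pointing in the opposite direction.

The non-zero dual vectors span at least $c$ different lines, and each of
these lines carries at least two of them. Since $e_\tau\le2c$, the dual
family consists of exactly $c$ opposite pairs on $c$ independent lines. Thus
the conormal weights are $u_1,u_1',\ldots,u_c,u_c'$, where $u_1,\ldots,u_c$
are linearly independent and $u_i'$ is a positive multiple of $u_i$.

\emph{Step 2: the blocks.}
All blocks of the conormal bundle $\NNN$ of $X_\tau$ have rank at most two.
As $X$ is singular, Lemma~\ref{lem:lift} shows that one of them, say
$\NNN_1$, is non-trivial. It has rank two, and we may assume that its weight
is $u_1=u_1'$. By Lemma~\ref{lem:helly}, we may further assume that the
indices $j=1,2,3$ have three different lines as their steps for $\NNN_1$.

Fix such a $j$ and let $\tau_j$ be the facet of $\tau$ with
$X_{\tau_j}=V(x_j)\subseteq X_\tau$. Its generic point lies in $U_\tau$. The
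conormal weights of $\tau_j$ are the class $w$ of $\deg x_j$ and lifts
$\tilde u_i,\tilde u_i'$ of the $u_i,u_i'$. Interchanging the members of a
pair if necessary, we can write
$$
\tilde u_i'\ =\ \alpha_i\tilde u_i+\beta_i w,
\qquad \alpha_i>0,\quad \beta_i\ge0 .
$$
If the $i$-th pair comes from a block of rank two, then $\beta_i$ is the
difference between the largest and the smallest value of $\nu_j$ on the
non-zero vectors of this block. In particular, $\beta_1>0$. The cone
$\omega/\lin\tau_j$ is simplicial with generators
$w,\tilde u_1,\ldots,\tilde u_c$. Outside its facet spanned by the
$\tilde u_i$ we find $w$ and all $\tilde u_i'$ with $\beta_i>0$. Hence
$\beta_i=0$ for $i\ge2$. So the indices $1,2,3$ have no steps for any block
other than $\NNN_1$.

\emph{Step 3: splitting off a factor.}
Set $U:=(\CC^3\setminus\{0\})\times(\CC^*)^{g-3}\subseteq U_\tau$. By Step~2,
all blocks except $\NNN_1$ are trivial on $U$. As $u_1,\ldots,u_c$ are
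independent, a component $(\Sym^d\NNN)_w$ with $w$ on the ray through $u_i$
only involves blocks on this ray. Therefore $\NNN_1$ satisfies Condition~(a)
of Lemma~\ref{lem:lift} and the other blocks satisfy Condition~(b). Together
with Lemma~\ref{lem:big}, we obtain
$$
R[x_4^{-1},\ldots,x_g^{-1}]\ =\ \Gamma(U,\Sym\NNN)\ \cong\
B[x_4^{\pm1},\ldots,x_g^{\pm1},z_1,\ldots,z_{2c-2}],
$$
where $B$ is the algebra defined by the first three filtrations of $\NNN_1$.
By Lemma~\ref{lem:arr} in complexity one, $s(B)\le5$. This contradicts
$s(X)=2c+3\ge7$.
\end{proof}

\begin{lemma}\label{lem:toricfacet}
Let $X$ be a Cox cone of complexity $c$ with $s(X)=2c+3$. Then $c\ge1$ and
there is a facet $\tau$ with $c_\tau=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:faces} gives $c\ge1$ and settles the case $c=1$. For $c\ge2$,
take a facet $\tau$ with $e:=e_\tau\ge3$ and set $b:=c_\tau$. Then
$$
s(X_\tau)\ \ge\ \codim_{X_\tau}Z_\tau\ \ge\ 2c+3-e\ =\ 2b+e+1\ \ge\ 2b+4 .
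$$
By Theorem~\ref{thm:main}~(iv), $X_\tau$ is an affine space. Suppose $b\ge1$.
By Proposition~\ref{prop:split}~(b), a block of rank $e$ is trivial, and by
Part~(a) so is any block of smaller rank. Then $X$ is an affine space by
Lemma~\ref{lem:lift}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
By Lemma~\ref{lem:arr} and Proposition~\ref{prop:platonic}, the listed rings
satisfy $s(R)=2c+3$. Conversely, assume $s(X)=2c+3$. Take a facet $\tau$ as
in Lemma~\ref{lem:toricfacet} and write $R_\tau=\CC[x_1,\ldots,x_k]$. The
conormal bundle $\NNN$ has rank $e=c+1$, and $Z_\tau$ has codimension at
least $e+1\ge3$ in $X_\tau$.

Blocks of rank less than $e$ are trivial by Proposition~\ref{prop:split}~(a).
As $X$ is singular, Lemma~\ref{lem:lift} shows that $\NNN$ consists of a
single, non-trivial block. This block satisfies Condition~(a) of that lemma.
With Lemma~\ref{lem:big}, we obtain
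\begin{equation}\label{eq:rees}
R\ =\ \Gamma(U_\tau,\Sym\NNN)\ =\ \RRR(\nu).
\end{equation}
The group $K$ has rank $k+1$ and is generated by $K_\tau\cong\ZZ^k$ and one
further element. So the $K$-grading is the natural $\ZZ^{k+1}$-grading of
$\RRR(\nu)$.

Every set of at most $e$ indices splits, but the set of all indices does not.
By Lemma~\ref{lem:helly}, for $\NNN$ or for its dual, there are $e+1$ indices
whose steps are lines $L_0,\ldots,L_e$, any $e$ of them independent. We claim
that, for this bundle, every step $F$ of every index is a line.

Suppose $2\le d:=\dim F<e$. Choose any $e-1$ of the lines $L_i$. Their
indices and the index of $F$ form a splitting set. So there is a basis with
$e-1$ members on the chosen lines and $d$ members spanning $F$. Thus $F$
contains at least $d-1$ of the chosen lines. On the other hand, $F$ contains
at most $d$ of the lines $L_0,\ldots,L_e$. Leaving out two suitable ones, we
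obtain a choice with at most $d-2$ lines in $F$. This contradiction proves
the claim.

Consequently, each index has at most one step, and any $e$ different ones of
these lines are independent, because their indices split. The indices
without a step give free variables, which we remove. If the lines belong to
$\NNN$ itself, then Lemma~\ref{lem:arr} applies. It shows that all $a_j$
equal one, and $R$ is of arrangement type. For $c=1$ we are always in this
case, as then $\dim V=2$.

Otherwise $c\ge2$, and the steps of $\NNN$ are hyperplanes given by at least
$c+2$ points of $\PP^c$ in linearly general position.
Lemma~\ref{lem:simple} yields $R=\RRR(p)$ with distinct points $p$. By
Proposition~\ref{prop:platonic}, this ring is of platonic type.
\end{proof}

\begin{example}\label{ex:sharp}
Let $c\ge1$. The following Cox cones of complexity $c$ have an isolated
singularity. They show that the bounds of Theorem~\ref{thm:main}, and also
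those of Theorem~\ref{thm:cl}, cannot be improved.
\begin{enumerate}
\item[(a)] Let $X:=(\CC^2)^c/\{\pm1\}$. The torus $(\CC^*)^c$ scales the
factors and the quaternion group $Q_8\subseteq{\rm SL}(2)$ acts diagonally.
Together they generate a quasitorus $H$ of automorphisms of $X$. An
$H$-invariant effective divisor pulls back to the divisor of a semi-invariant
polynomial. As every character of $Q_8$ is trivial on $-1$, this polynomial
descends to $X$. So $X$ is a Cox cone with $s(X)=2c$ and
$\Cl(X)\cong\ZZ/2\ZZ$.
\item[(b)] Let $X$ be the variety of square matrices $M$ of size $c+1$ and
rank at most one. Let $H$ be generated by transposition and the maps
$M\mapsto tMt$ with $t$ diagonal and invertible. Transposition acts by $-1$
on $\Cl(X)\cong\ZZ$, so $H$-invariant divisors are principal. Thus $X$ is a
non-factorial Cox cone with $s(X)=2c+1$.
\item[(c)] The quadric $V(T_{01}T_{02}+\ldots+T_{c+1,1}T_{c+1,2})$ is of
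arrangement type and has $s(X)=2c+3$.
\end{enumerate}
\end{example}

\section{Applications}

We first treat projective varieties and prove Corollary~\ref{cor:mds}. Then
we return to isolated singularities and to the iteration of Cox rings.

\begin{corollary}\label{cor:toric}
Let $Y$ be a normal projective variety with finitely generated Cox ring and
an effective action of a torus of dimension $\dim Y-c\ge0$.
\begin{enumerate}
\item[(i)] The variety $Y$ is toric if and only if its total coordinate space
is regular in codimension $2c+3$.
\item[(ii)] Assume that $\Cl(Y)$ has rank one and $\dim Y\ge2c+3$. If $Y$ is
regular in codimension $2c+3$, then it is a fake weighted projective space.
\end{enumerate}
\end{corollary}

\begin{proof}
The Cox ring is normal, and its $\Cl(Y)$-grading is effective, pointed and
factorial~\cite[Sec.~1.5]{ADHL}. After passing to a finite cover of the
torus, the action lifts to the total coordinate space
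$X$~\cite[Thm.~4.2.3.2]{ADHL}. This refines the grading and makes $X$ a Cox
cone of complexity $c$. The variety $Y$ is toric if and only if $X$ is an
affine space. So (i) is Theorem~\ref{thm:main}~(iv). In~(ii), the complement
of the apex maps onto $Y$ with one-dimensional fibers, and it is smooth over
the smooth locus of $Y$. Hence $s(X)\ge\min(s(Y),\dim Y+1)\ge2c+4$.
\end{proof}

For smooth $Y$, Assertion~(ii) is the rank bound of~\cite[Thm.~1.1]{GhHa}.

\begin{proof}[Proof of Corollary~\ref{cor:mds}]
The inequality is Corollary~\ref{cor:toric}~(i) for the trivial torus. The
listed varieties attain it by Proposition~\ref{prop:platonic}. Conversely,
let $s(X)=2n+3$. By~\eqref{eq:rees}, the Cox ring is isomorphic as a graded
ring to one of the rings $\RRR(\nu)$ of Theorem~\ref{thm:main}~(iii). In
particular, $\CC(Y)=\CC(X)^H=\CC(\PP^n)$.

The quasitorus $H$ acts freely on $X$ outside a set of codimension at least
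two. This excludes free variables, since their divisors are fixed pointwise
by a one-parameter subgroup. Moreover, the $K$-primes correspond, up to
scalars, bijectively to the prime divisors of $Y$. So non-associated
$K$-primes induce different valuations on $\CC(Y)$. This excludes the
arrangement type, where $T_{01}$ and $T_{02}$ both induce $\ord_{\ell_0}$.
Thus the Cox ring is a ring $\RRR(p)$ of platonic type. The prime divisors
of $Y$ and of $Y(p)$ then define the same valuations of $\CC(\PP^n)$, so
these varieties are isomorphic in codimension one.

For normal projective surfaces this means $Y\cong Y(p)$. The blow-ups of
$\PP^2$ in $4\le k\le8$ Cremona general points are exactly the smooth del
Pezzo surfaces of degree $9-k$; see~\cite{DoOr}.
\end{proof}

For $c=1$, the following statement gives back the assertions
of~\cite[Cor.~4.2]{Wr} in dimension at least three.

\begin{corollary}\label{cor:iso}
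Let $X$ be a singular Cox cone of complexity $c$ with an isolated
singularity. Then $\dim X\le2c+3$, and the following holds.
\begin{enumerate}
\item[(i)] If $\dim X\ge2c+1$, then $X$ is rational and $\Cl(X)$ is free of
finite rank.
\item[(ii)] If $\dim X\ge2c+2$, then $X$ is factorial.
\item[(iii)] If $\dim X=2c+3$, then $X$ is the cone over a smooth quadric or
over the Grassmannian of planes in $\CC^{c+3}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $s(X)=\dim X$. A ring of arrangement type
has dimension $\sum n_i-(m-c)\ge m+c+2$. This equals $2c+3$ only if $m=c+1$
and all $n_i$ equal two. A ring of platonic type has dimension $k+c+1$, which
equals $2c+3$ only for $k=c+2$.
\end{proof}

Finally, recall from~\cite{ABHW} that iterating Cox rings means passing
repeatedly to the total coordinate space. In complexity one, the resulting
chains are modelled on those of Du Val surfaces~\cite[Thm.~1.2]{Wr}. In
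general, long chains require singularities of small codimension.

\begin{corollary}
Let $X$ be a Cox cone of complexity $c$ and $\eta\in X$ as in
Theorem~\ref{thm:cl}. Then $\Cl(X)$ is finitely generated if and only if
$\Cl(\OOO_{X,\eta})$ is, and the torsion subgroup of $\Cl(X)$ embeds into
$\Cl(\OOO_{X,\eta})$. If $X$ is regular in codimension $2c$, then the Cox
ring of $X$ is factorial.
\end{corollary}

\begin{proof}
The first two statements follow from the exact sequence of
Theorem~\ref{thm:cl}. For the last one, $\Cl(X)$ is free of finite rank, and
the Cox ring of a variety with free finitely generated divisor class group is
factorial~\cite[Sec.~1.4]{ADHL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHW}
I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel.
Log terminal singularities, platonic tuples and iteration of Cox rings.
\emph{Eur. J. Math.} 4 (2018), 242--312.

\bibitem{ADHL}
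I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface.
\emph{Cox rings}. Cambridge Studies in Advanced Mathematics 144, Cambridge
University Press, 2015.

\bibitem{BaPo}
V.~Batyrev, O.~Popov.
The Cox ring of a del Pezzo surface.
In: \emph{Arithmetic of higher-dimensional algebraic varieties},
Progr. Math. 226, Birkh\"auser, 2004, 85--103.

\bibitem{CaTe}
A.-M.~Castravet, J.~Tevelev.
Hilbert's 14th problem and Cox rings.
\emph{Compos. Math.} 142 (2006), 1479--1498.

\bibitem{DoOr}
I.~Dolgachev, D.~Ortland.
\emph{Point sets in projective spaces and theta functions}.
Ast\'erisque 165, 1988.

\bibitem{Fl}
H.~Flenner.
Divisorenklassengruppen quasihomogener Singularit\"aten.
\emph{J. Reine Angew. Math.} 328 (1981), 128--160.

\bibitem{GhHa}
M.~Ghirlanda, J.~Hausen.
A rank bound for the automorphism group of smooth complete varieties of
Picard number one. Preprint, arXiv:2612.31215.

\bibitem{GHPS}
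J.~Gonz\'alez, M.~Hering, S.~Payne, H.~S\"u\ss.
Cox rings and pseudoeffective cones of projectivized toric vector bundles.
\emph{Algebra Number Theory} 6 (2012), 995--1017.

\bibitem{SGA2}
A.~Grothendieck.
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux (SGA~2)}. North-Holland, 1968.

\bibitem{HaHe}
J.~Hausen, E.~Herppich.
Factorially graded rings of complexity one.
In: \emph{Torsors, \'etale homotopy and applications to rational points},
London Math. Soc. Lecture Note Ser. 405, 2013, 414--428.

\bibitem{HaHiWr}
J.~Hausen, C.~Hische, M.~Wrobel.
On torus actions of higher complexity.
\emph{Forum Math. Sigma} 7 (2019), e38.

\bibitem{Ho}
G.~Horrocks.
Vector bundles on the punctured spectrum of a local ring.
\emph{Proc. London Math. Soc. (3)} 14 (1964), 689--713.

\bibitem{HuKe}
Y.~Hu, S.~Keel.
Mori dream spaces and GIT.
\emph{Michigan Math. J.} 48 (2000), 331--348.

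\bibitem{IlSu}
N.~Ilten, H.~S\"u\ss.
Equivariant vector bundles on $T$-varieties.
\emph{Transform. Groups} 20 (2015), 1043--1073.

\bibitem{Ka}
T.~Kaneyama.
Torus-equivariant vector bundles on projective spaces.
\emph{Nagoya Math. J.} 111 (1988), 25--40.

\bibitem{Kl}
A.~Klyachko.
Equivariant bundles on toral varieties.
\emph{Math. USSR-Izv.} 35 (1990), 337--375.

\bibitem{LiSu}
A.~Liendo, H.~S\"u\ss.
Normal singularities with torus actions.
\emph{Tohoku Math. J. (2)} 65 (2013), 105--130.

\bibitem{Mu}
S.~Mukai.
Geometric realization of $T$-shaped root systems and counterexamples to
Hilbert's fourteenth problem.
In: \emph{Algebraic transformation groups and algebraic varieties},
Encyclopaedia Math. Sci. 132, Springer, 2004, 123--129.

\bibitem{Wr}
M.~Wrobel.
Divisor class groups of rational trinomial varieties.
\emph{J. Algebra} 542 (2020), 43--64.

\end{thebibliography}

\end{document}
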